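# A short proof of well-posedness for Walsh spiders with local-time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Ohavi proved that the martingale problem for a diffusion on a star graph is well posed when its coefficients and spinning measure depend on time and on the local time at the vertex. We give a short proof, under weaker hypotheses, using only textbook stochastic calculus. A change of scale on each ray and a change of measure turn the distance to the vertex into a reflected Brownian motion. The local time then solves an ordinary integral equation. Existence follows by labelling excursions, and uniqueness by one application of Itô's formula.

## 1. The problem and the result

Fix $I\ge2$ and $T>0$. Identify the star graph $\mathcal J$ with the set of $X=(X^1,\dots,X^I)\in[0,\infty)^I$ having at most one nonzero coordinate. The vertex is $0$, the tree distance is the $\ell^1$ distance, and $|X|=\sum_jX^j$.

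Let $\Phi$ be the space of continuous paths $(X,l):[0,T]\to\mathcal J\times[0,\infty)$ with $l$ nondecreasing, with its Borel $\sigma$-field and canonical filtration. Write $x_t=|X_t|$, and let $i_t$ be the ray containing $X_t$. At the vertex, fix $i_t$ by any progressively measurable convention. Lemma 1 shows that the choice is irrelevant.

The data are functions $\sigma_j(t,x,\ell)$ and $b_j(t,x,\ell)$, and a probability vector $(\alpha_j(t,\ell))_{j\le I}$, defined for $t\in[0,T]$ and $x,\ell\ge0$. A probability $P$ on $\Phi$ solves the **spider martingale problem** from $(X_*,l_*)$ if:

1. $(X_0,l_0)=(X_*,l_*)$ a.s.
2. $\int_0^T\mathbf 1_{\{X_t\ne0\}}\,dl_t=0$ a.s.
3. Whenever $f_1,\dots,f_I\in C_b^{1,2}([0,T]\times[0,\infty))$ agree at $x=0$, the following process is a martingale:
$$
\begin{aligned}
V^f_t={}&f_{i_t}(t,x_t)-f_{i_0}(0,x_0)-\int_0^t\Big(\partial_tf_{i_r}+\tfrac12\sigma_{i_r}^2\partial_{xx}f_{i_r}+b_{i_r}\partial_xf_{i_r}\Big)(r,x_r,l_r)\,dr\\
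&-\sum_j\int_0^t\alpha_j(r,l_r)\,\partial_xf_j(r,0)\,dl_r .
\end{aligned}
$$

Put
$$
\gamma_j(t,\ell)=\frac{\alpha_j(t,\ell)}{\sigma_j(t,0,\ell)},\qquad c(t,\ell)=\sum_j\gamma_j(t,\ell).
$$

**Theorem.** *Assume that:*

- **(A1)** *each $\sigma_j$ is continuous, satisfies $0<\underline\sigma\le\sigma_j\le\bar\sigma<\infty$, and is Lipschitz in $(t,x)$ uniformly in $\ell$;*
- **(A2)** *the $b_j$ and $\alpha_j$ are bounded and Borel;*
- **(A3)** *$c$ is Lipschitz in $\ell$, uniformly in $t$.*

*Then the spider martingale problem has exactly one solution from every $(X_*,l_*)\in\mathcal J\times[0,\infty)$.*

### Previous results

The best previous result is due to Martinez and Ohavi [MO1, Theorem 3.1]. They assume that all $\sigma_j,b_j,\alpha_j$ are bounded and Lipschitz in all variables, and that $\sigma_j$ and $\alpha_j$ are bounded below by positive constants. These assumptions imply (A1)–(A3), so the theorem above contains theirs.

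Their existence proof starts from the time-homogeneous graph diffusions of [FW, FS], concatenates their laws, proves tightness and passes to the limit. Their uniqueness proof rests on a separate paper [MO2], which solves a parabolic system with a "local time Kirchhoff" condition, and on an extension of the martingale property to its solutions. The later papers [MO3, O, To] quote the theorem from [MO1]. I know of no other proof.

Special cases have other treatments. For a constant spinning measure and time-homogeneous coefficients, see [Wa, BPY, FW, FS, IKPY, KY]. For Brownian motion on two rays, see [We, EM, BO] when the skewness depends on time, and [BBKM] when it depends on local time.

### What is new

The main contribution is the proof. It needs no previously constructed graph diffusion, no tightness argument, and no PDE except the heat equation on the line. It also removes the continuity of $b$ and the lower bound on $\alpha$. Regularity of $\alpha$ is needed only through the scalar function $c$. For example, if $\sigma_j(t,0,\ell)\equiv1$, then $\alpha$ can be any Borel spinning measure.

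The ingredients are classical. The change of scale is Lamperti's transform. Labelling excursions goes back to Itô–McKean [IM] and Walsh [Wa]; see also [EM, IKPY]. Bouhadou and Ouknine [BO] combined it with the balayage formula for skew Brownian motion. The realisation of the rays as coordinate half-axes is used, for instance, in [PP].

### Standard tools

Filtrations are given their usual augmentation when needed, which preserves continuous martingales. The letter $C$ denotes a deterministic constant that may change. Besides Itô's formula, Lévy's characterisation and Girsanov's theorem, we use the following facts.

**(T1) Occupation formula** [RY, Ch. VI, §1]. A continuous semimartingale $U$ satisfies $\int\mathbf 1_{\{U=0\}}d\langle U\rangle=0$. Hence its local martingale part $M$ equals $\int\mathbf 1_{\{U\neq0\}}dM$.

**(T2) Skorokhod's lemma** [RY, Ch. VI, §2]. Let $w$ be continuous with $w_0\ge0$. There is exactly one continuous nondecreasing $L$ such that $L_0=0$, $w+L\ge0$ and $dL$ is carried by $\{w+L=0\}$. It is $L_t=\sup_{r\le t}w_r^-$. If $w$ is a Brownian motion, $w+L$ has the law of $|w|$.

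**(T3) Balayage formula** of Azéma and Yor [RY, Ch. VI, §4]. Let $U$ be a continuous semimartingale and $g_t=\sup\{r<t:U_r=0\}$, with $\sup\emptyset=0$. If $k$ is bounded and predictable, then so is $(k_{g_t})$, and
$$k_{g_t}U_t=k_0U_0+\int_0^tk_{g_r}\,dU_r.$$

**(T4) Novikov's criterion** [KS, Corollary 3.5.14]. Let $W$ be a Brownian motion and $\theta$ a predictable process. Suppose that $E\exp(\frac12\int_J\theta^2dt)<\infty$ for each interval $J$ of a finite partition of $[0,T]$. Then $\exp(-\int_0^T\theta\,dW-\frac12\int_0^T\theta^2dt)$ has mean one.

**(T5) Change of measure** [Pr, Ch. IV, §2]. If $Q\ll P$, a stochastic integral computed under $P$ is a version of the same integral under $Q$.

## 2. The martingale problem as a system of equations

A *solution of $S(\sigma,b,\alpha)$* consists of a Brownian motion $W$ on a filtered probability space and an adapted process $(X,l)$, with paths in $\Phi$ and a deterministic starting point, such that
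$$
dX^j_t=\mathbf 1_{\{X^j_t>0\}}\big(\sigma_j\,dW_t+b_j\,dt\big)+\alpha_j\,dl_t\qquad(1\le j\le I),\tag{1}
$$
$$
\mathbf 1_{\{X_t\ne0\}}\,dl_t=0,\qquad \mathbf 1_{\{X_t=0\}}\,dt=0.\tag{2}
$$
Omitted arguments are $(t,X^j_t,l_t)$ for $\sigma_j,b_j$, and $(t,l_t)$ for $\alpha_j,\gamma_j,c$. The definition does not require $\sum_j\alpha_j=1$, and we also use it for the system $S(1,0,\gamma)$.

**Lemma 1.** *The solutions of the martingale problem are exactly the laws of $(X,l)$ for solutions of $S(\sigma,b,\alpha)$.*

*Proof.* Suppose (1) and (2) hold. We have
$$f_{i_t}(t,x_t)=\sum_jf_j(t,X^j_t)-(I-1)f_1(t,0).$$
Itô's formula gives $V^f=\sum_j\int\mathbf 1_{\{X^j>0\}}\sigma_j\,\partial_xf_j\,dW$. This is a martingale, and it is adapted to the filtration of $(X,l)$.

Conversely, let $P$ solve the martingale problem. By stopping when $|X|$ is large, we may use the test functions $X^j$ and $(X^j)^2$. Thus
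$$
M^j=X^j-X^j_0-\int\mathbf 1_{\{i=j\}}b_j\,dt-\int\alpha_j\,dl
\quad\text{and}\quad
(X^j)^2-\int\mathbf 1_{\{i=j\}}(\sigma_j^2+2b_jX^j)\,dt
$$
are continuous local martingales. Comparing with Itô's formula for $(X^j)^2$, and using $X^jdl=0$, we get $d\langle M^j\rangle=\mathbf 1_{\{i=j\}}\sigma_j^2\,dt$.

Since $\sigma_j>0$, (T1) gives $\mathbf 1_{\{X=0,\,i=j\}}dt=0$. Summing over $j$ yields (2), so we may replace $\{i=j\}$ by $\{X^j>0\}$ above. These sets are disjoint, so
$$
W=\sum_j\int\mathbf 1_{\{X^j>0\}}\,\sigma_j^{-1}\,dM^j\tag{3}
$$
has $\langle W\rangle_t=t$ and is a Brownian motion. By (T1), $\int\mathbf 1_{\{X^j>0\}}\sigma_j\,dW=M^j$, which is (1). ∎

## 3. The Brownian case

We write solutions of $S(1,0,\gamma)$ as $(Y,l,B)$. Equation (1) becomes
$$
dY^j=\mathbf 1_{\{Y^j>0\}}\,dB+\gamma_j\,dl.\tag{4}
$$

**Proposition 2.** *From every starting point, $S(1,0,\gamma)$ has a solution, and the law of $(Y,l)$ is unique.*

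*Proof.* **Step 1: the radial part and the local time.** Given a solution, set $R=|Y|$ and $L=\int c\,dl$. Summing (4) and using (2) gives $R=R_0+B+L$. By (T2), $R$ is a reflected Brownian motion, and for $s\le t$,
$$
L_t-L_s=\sup_{s\le r\le t}(R_s+B_r-B_s)^-,\qquad l_t=l_s+\int_s^t\frac{dL_r}{c(r,l_r)}.\tag{5}
$$

By (A1) and (A3), $1/c$ is bounded and Lipschitz in $\ell$. For any continuous nondecreasing $L$, the $n$-th power of the Picard map of the second equation therefore has Lipschitz constant at most $(CL_T)^n/n!$ in the supremum norm. So this equation has a unique solution. As the limit of the Picard iterates, it is a Borel, nonanticipating function of $l_s$ and $L-L_s$. Consequently:

> $(*)$ The process $(R_r,l_r)_{r\ge s}$ is a Borel function of $(R_s,l_s)$ and $(B_r-B_s)_{r\ge s}$. This function is the same for all solutions.

**Step 2: uniqueness.** Fix $s<t$, a ray $j$, and $\varphi\in C_c^\infty((0,\infty)\times\mathbb R)$. Extend $\varphi$ to $\mathbb R^2$ as an odd function of its first variable, and put
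$$u(r,y,\ell)=E\,\varphi(y+B_{t-r},\ell),\qquad 0\le r\le t.$$
Then $u$ is smooth with bounded derivatives, and $\partial_ru+\frac12\partial_{yy}u=0$. It is odd in $y$, so $\partial_ru=\partial_\ell u=0$ at $y=0$. Hence, in Itô's formula for $u(r,Y^j_r,l_r)$, both the $dr$ term and the term $\partial_\ell u\,dl$ vanish. We obtain
$$
E[\varphi(Y^j_t,l_t)\mid\mathcal F_s]=u(s,Y^j_s,l_s)+E\Big[\int_s^t\partial_yu(r,0,l_r)\,\gamma_j(r,l_r)\,dl_r\;\Big|\;\mathcal F_s\Big].
$$

The last integral involves only $l$. By $(*)$ and the independence of $(B_r-B_s)_{r\ge s}$ from $\mathcal F_s$, the right side is a function of $(Y_s,l_s)$ that is the same for all solutions.

Also $P(Y_t=0)=0$, because $R$ is a reflected Brownian motion. As $j$ and $\varphi$ vary, the left sides therefore determine the conditional law of $(Y_t,l_t)$ given $\mathcal F_s$. By induction on the number of times, all finite-dimensional distributions are determined by the starting point.

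**Step 3: existence.** Take a Brownian motion $B$. Define $L$ and $l$ by (5) with $s=0$ and the prescribed $R_0=|Y_0|$ and $l_0$. Put
$$R=R_0+B+L,\qquad k^j_t=\gamma_j(t,l_t)/c(t,l_t).$$
Then $(k^j)_j$ is a predictable probability vector, and $k^jdL=\gamma_j\,dl$.

Conditionally on $B$, give independent labels to the countably many components of $\{t\in[0,T]:R_t>0\}$. A component with left endpoint $g$ gets label $j$ with probability $k^j_g$. The one exception is the initial component when $R_0>0$, which is labelled by the ray of $Y_0$.

Set $Y^j=R$ on the components labelled $j$, and $Y^j=0$ elsewhere. Then $(Y,l)$ has paths in $\Phi$ and satisfies (2). Let $\mathcal F_s=\sigma(B_r,Y_r:r\le s)$. The conditional law of $(Y_r)_{r\le s}$ given $B$ depends only on $(B_r)_{r\le s}$, so $B$ is an $(\mathcal F_s)$-Brownian motion.

Fix $s<t$, and let $g_t$ be as in (T3) with $U=R$. Let $D$ be the first zero of $R$ in $[s,t]$, with $D=t$ if there is none.

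- If there is no such zero, then $Y^j_t=\mathbf 1_{\{Y^j_s>0\}}R_t$.
- Otherwise $R_D=0$. The component containing $t$, if any, does not meet $[0,s]$. Given $B$, its label is independent of $\mathcal F_s$ and has law $(k^j_{g_t})_j$.

In both cases,
$$
E[Y^j_t\mid\mathcal F_s\vee\sigma(B)]=\mathbf 1_{\{Y^j_s>0\}}R_D+\big(k^j_{g_t}R_t-k^j_{g_D}R_D\big).
$$
Now $L_D=L_s$. Moreover $g_r=r$ at all but countably many zeros of $R$, hence $dL$-almost everywhere. By (T3), the right side equals
$$
Y^j_s+\mathbf 1_{\{Y^j_s>0\}}(B_D-B_s)+\int_D^tk^j_{g_r}\,dB_r+\int_s^tk^j_r\,dL_r .
$$
The two middle terms have conditional mean zero given $\mathcal F_s$. Thus $M^j=Y^j-Y^j_0-\int\gamma_j\,dl$ is a continuous martingale.

Finally, $\sum_jM^j=B$, and $M^j=\int\mathbf 1_{\{Y^j>0\}}dM^j$ by (T1). The sets $\{Y^j>0\}$ are disjoint, so $\int\mathbf 1_{\{Y^j>0\}}dB=M^j$. This is (4). ∎

## 4. Changing the scale and the drift

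In this section $(X,l,W)$ solves either $S(\sigma,b,\alpha)$ or $S(1,0,\gamma)$. We use only that the coefficients are bounded.

Since $\sigma$ is merely Lipschitz in $(t,x)$, the change of scale need not be $C^{1,2}$. The next lemma bounds the drift that it creates. We will not need a formula for that drift.

**Lemma 3.** *Let $F(t,x,\ell)=\int_0^xh(t,z,\ell)\,dz$, where $h$ is bounded and continuous. Suppose that*
$$
|h(t,x,\ell)-h(t,x',\ell)|\le C|x-x'|,\qquad|F(t,x,\ell)-F(t',x,\ell)|\le Cx|t-t'|.
$$
*Then for each $j$ there is a predictable $\rho^j$ with $|\rho^j|\le C(1+X^j)$ such that*
$$
dF(t,X^j_t,l_t)=h(t,X^j_t,l_t)\,dX^j_t+\mathbf 1_{\{X^j_t>0\}}\rho^j_t\,dt.
$$

*Proof.* Extend $F$ to $\mathbb R^3$ so that it is odd in $x$, and constant in $t$ and in $\ell$ beyond their ranges. Convolve it with smooth probability densities that are even in $x$ and supported in $[-\frac1n,\frac1n]^3$. The resulting $F_n$ satisfy $F_n\to F$ pointwise, $\partial_xF_n\to h$ pointwise and boundedly, and
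$$|\partial_tF_n|+|\partial_{xx}F_n|\le C(1+|x|).$$
They are odd in $x$, so $\partial_tF_n=\partial_\ell F_n=0$ at $x=0$.

Define the continuous adapted process
$$A_t=F(t,X^j_t,l_t)-\int_0^t\partial_xF(r,X^j_r,l_r)\,dX^j_r,$$
and define $A^n$ in the same way from $F_n$. In Itô's formula for $F_n(t,X^j_t,l_t)$, the term $\partial_\ell F_n\,dl$ vanishes by (2). Hence, with $C$ independent of $n$,
$$
|A^n_t-A^n_s|\le C\int_s^t\mathbf 1_{\{X^j_r>0\}}(1+X^j_r)\,dr .
$$
By dominated convergence for stochastic integrals, $A^n_t\to A_t$ in probability. So $A$ satisfies the same bound a.s., first for rational $s<t$ and then for all $s<t$ by continuity. Thus $A$ is absolutely continuous, and $\rho^j_t=\limsup_n n(A_t-A_{(t-1/n)^+})$ has the required properties. ∎

**Lemma 4.** *Let $\theta$ be predictable with $|\theta|\le C(1+|X|)$, and put*
$$Z=\exp\Big(-\int_0^T\theta\,dW-\frac12\int_0^T\theta^2\,dt\Big).$$
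*Then $Z\cdot P$ is a probability equivalent to $P$, under which $W+\int\theta\,dt$ is a Brownian motion.*

*Proof.* Let $N$ be the martingale part of $|X|$. Since $\langle N\rangle_T\le C$, the exponential martingale inequality gives $P(\sup|N|\ge a)\le2e^{-a^2/(2C)}$.

The process $l$ is constant between $t$ and the last zero of $X$ before $t$, or time $0$ if there is none. Hence $|X_t|\le|X_0|+2\sup|N|+CT$. It follows that $E\exp(\delta\sup_t\theta_t^2)<\infty$ for some $\delta>0$. Apply (T4) with a partition of mesh at most $2\delta$, and then Girsanov's theorem. ∎

## 5. Proof of the theorem

Let
$$F_j(t,x,\ell)=\int_0^x\frac{dz}{\sigma_j(t,z,\ell)},$$
and let $G_j(t,\cdot,\ell)$ be the inverse of $F_j(t,\cdot,\ell)$. Both are increasing bijections of $[0,\infty)$. Applied coordinatewise, they preserve each ray and the conditions (2).

By (A1), $F_j$ satisfies the hypotheses of Lemma 3. So does $G_j$. Indeed, $\partial_xF_j\ge1/\bar\sigma$, so $G_j$ is $\bar\sigma$-Lipschitz in $y$, and with $x=G_j(t,y,\ell)\le\bar\sigma y$ we have
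$$
|G_j(t',y,\ell')-G_j(t,y,\ell)|\le\bar\sigma\,|F_j(t',x,\ell')-F_j(t,x,\ell)|.
$$
This gives the continuity of $G_j$ and the required bound in $t$. It also follows that $\partial_yG_j=\sigma_j(t,G_j,\ell)$ is bounded, continuous and Lipschitz in $y$.

**Existence.** By Proposition 2, take a solution $(Y,l,B)$ of $S(1,0,\gamma)$ with $l_0=l_*$ and $Y_0^j=F_j(0,X_*^j,l_*)$. Put $X^j_t=G_j(t,Y^j_t,l_t)$. Since $\sigma_j(t,0,\ell)\gamma_j(t,\ell)=\alpha_j(t,\ell)$, Lemma 3 gives
$$
dX^j=\mathbf 1_{\{X^j>0\}}\big(\sigma_j\,dB+\rho^j\,dt\big)+\alpha_j\,dl,\qquad|\rho^j|\le C(1+|Y|).
$$
Apply Lemma 4 to $(Y,l,B)$ with
$$\theta=\sum_j\mathbf 1_{\{X^j>0\}}\frac{\rho^j-b_j}{\sigma_j}.$$
Under an equivalent probability, $W=B+\int\theta\,dt$ is a Brownian motion, and $(X,l,W)$ satisfies (1) and (2). By Lemma 1, the law of $(X,l)$ under this probability solves the martingale problem.

**Uniqueness.** Let $P_1$ and $P_2$ solve the martingale problem from $(X_*,l_*)$. Then so does $\bar P=\frac12(P_1+P_2)$. We work first under $\bar P$, in order to obtain one density that serves both solutions.

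Define $W$ on $\Phi$ by (3), and put $Y^j_t=F_j(t,X^j_t,l_t)$. Lemmas 1 and 3 give
$$
dY^j=\mathbf 1_{\{Y^j>0\}}(dW+\theta\,dt)+\gamma_j\,dl,\qquad\theta=\sum_j\mathbf 1_{\{X^j>0\}}\Big(\frac{b_j}{\sigma_j}+\rho^j\Big),\tag{6}
$$
where $\rho^j$ now comes from $F_j$, and $|\theta|\le C(1+|X|)$. Let $Z:\Phi\to(0,\infty)$ be a Borel version of the density in Lemma 4.

For $m=1,2$ we have $P_m\ll\bar P$. By (T5), equations (3) and (6) and the formula for $Z$ remain valid under $P_m$. In particular, $W$ is the Brownian motion that Lemma 1 associates with $P_m$. Lemma 4, applied under $P_m$, shows that $(Y,l,W+\int\theta\,dt)$ solves $S(1,0,\gamma)$ under $Z\cdot P_m$.

By Proposition 2, $(Y,l)$ has the same law under $Z\cdot P_1$ and $Z\cdot P_2$. Since $X^j_t=G_j(t,Y^j_t,l_t)$, the same is true of the canonical process $(X,l)$. Thus $Z\cdot P_1=Z\cdot P_2$. Dividing by $Z$ gives $P_1=P_2$. ∎
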